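\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\len}{\operatorname{len}}

\title{The phase diagram of the P\'olya aggregate in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The P\'olya aggregate is the Eden model on $\Z^d$ in which an edge at distance $r$ from the origin has weight $r^\alpha$. Bubeck conjectured that for $\alpha>1$ it stays in a cone of opening angle less than $\pi$. Bubeck and Gwynne disproved this for $\alpha$ near $1$ and asked whether it holds for large $\alpha$.

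We answer this question in all sufficiently high dimensions and locate the threshold. There is an explicit constant $\alpha_*\approx1.67$ such that, for $d\ge d_0(\ep)$, the aggregate is a.s.\ contained in such a cone for every $\alpha\ge\alpha_*+\ep$. For fixed $\alpha\in(1,\alpha_*)$ and large $d$, it is a.s.\ contained in no half-space.

We also settle the case $\alpha=1$, in every dimension and for every weight function. The cluster grows exponentially and a.s.\ has a random limit shape, and we determine the support of the law of this shape.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $d\ge2$. An \emph{$\alpha$-weight function} is a locally Lipschitz function $f:\R^d\setminus\{0\}\to(0,\infty)$ which is positively homogeneous of degree $\alpha$. The \emph{$f$-weighted Eden model} grows a cluster of edges of $\Z^d$ from the origin. At each step one edge touching the cluster is added, with probability proportional to the value of $f$ at its midpoint. The choice $f\equiv1$ is Eden's model \cite{eden}. The choice $f(z)=|z|^\alpha$ is the \emph{P\'olya aggregate}, a spatial version of P\'olya's urn proposed by Bubeck \cite{bubeck}. He conjectured that it has a deterministic limit shape for $\alpha<1$ and is confined to a cone of opening angle less than $\pi$ for $\alpha>1$.

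Bubeck and Gwynne \cite{bg} proved the first half of this conjecture, for every $f$. They showed that the second half fails for $\alpha$ close to $1$, and that it holds if $|\cdot|$ is replaced by a cylindrical norm designed for the given $\alpha$. They left open whether the P\'olya aggregate itself is confined when $\alpha$ is large \cite[Remark 1.1]{bg}, and whether there is any limit shape when $\alpha=1$ \cite[Section 6, Problem 3]{bg}. We prove the following.
\begin{itemize}
\item In high dimensions the P\'olya aggregate is a.s.\ confined to a cone for all $\alpha\ge2$. As $d\to\infty$, the threshold for confinement converges to an explicit constant $\alpha_*\in(3/2,2)$.
\item For $\alpha=1$, every $d$ and every $f$, there is an a.s.\ limit shape. For the P\'olya aggregate in high dimensions it is random even up to dilation.
\end{itemize}

As in \cite{bg}, we approximate passage times by a deterministic metric built from $f$ and the limit shape $\A$ of the ordinary Eden model. The difficulty is that $\A$ is unknown. If $\A$ touched a sphere along a long curve, the direction of growth might drift along that curve forever. To exclude this, we show that a coordinate which is small at one scale cannot become large later. Controlling one coordinate out of $d$ requires knowing $\A$ up to a relative error $o(1/d)$ in every direction.

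The high-dimensional estimates of Kesten \cite{kesten86}, Dhar \cite{dhar}, Couronn\'e, Enriquez and Gerin \cite{ceg}, Auffinger and Tang \cite{at} and Martinsson \cite{martinsson} are of first order and concern the axis and the diagonal. We therefore prove the estimate that we need in Section~\ref{sec-shape}. Its upper half is the usual first moment bound. Its lower half is a second moment argument in the tradition of \cite{kesten86,at}, organized as for directed polymers in weak disorder \cite{bolthausen}. Our description of the shapes for $\alpha=1$ is borrowed from weak KAM theory \cite{fathi,nr}.

\subsection{Basic notations}

We write $|\cdot|$ for the Euclidean norm and $L=\log d$. A \emph{coordinate vector} is one of the $2d$ vectors $\pm e_i$. The letters $c,C$ denote positive constants which may change from line to line. In Sections~\ref{sec-metric} and~\ref{sec-critical} they may depend on $d$ and $f$. In Sections~\ref{sec-shape} and~\ref{sec-cone} they do not depend on $d$, the dimension is large, and $o(1)$ refers to $d\to\infty$. Paths in $\R^d$ are piecewise linear unless we say otherwise.

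\subsection{Weighted first passage percolation model}

Let $Y_e$ be independent exponential variables of rate $1$, indexed by the edges of $\Z^d$. Give $e$ the passage time $Y_e/f(\text{midpoint of }e)$. Let $T(\pi)$ be the total time of a lattice path $\pi$, let $T(x,y)$ be the first passage metric, and put $A_t=\{v:T(0,v)\le t\}$. Vertices are reached in the same order, in law, as in the weighted Eden model \cite[Section 2.1]{bg}.

Let $\tau_\infty$ be the limit of the time at which the $n$th vertex is reached. It is a.s.\ finite when $\alpha>1$. The set of vertices ever added to the Eden cluster is
\[
A_\infty=\{v:T(0,v)<\tau_\infty\}.
\]

\subsection{Standard limit shape and weighted metric}

Let $\overline T$ be the first passage metric for $f\equiv1$ and let $\mu$ be its time constant, a norm with unit ball $\A$ \cite{cd}. Put $\mu_1=\mu(e_1)$, and let $H(p)=\max_{x\in\A}\ip px$ be the dual norm. The $D$-length of a path is $\len^D=\int\mu(\dot z)f(z)^{-1}dt$, and $D$ is the resulting metric on $\R^d\setminus\{0\}$.

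We use two published estimates. By Kesten \cite{kesten93} and Alexander \cite{alexander} (see \cite[Section 3.1]{bg}),
\begin{equation}\label{eq-ka}
(t-t^{3/5})\A\cap\Z^d\subset\{v:\overline T(0,v)\le t\}\subset(t+t^{3/5})\A
\end{equation}
except with probability decaying faster than every power of $t$. By Dhar \cite{dhar}, $\mu_1\sim L/(2d)$ as $d\to\infty$.

\subsection{Main results}

For $s>0$ and $\alpha>1$ put
\[
\Phi_\alpha(s)=\int_0^s(1+y^2)^{-\alpha/2}dy+\int_0^1(x^2+s^2)^{-\alpha/2}dx,
\]
and define
\[
\alpha_*=\sup\Big\{\alpha>1:\ \Phi_\alpha(s)<\frac1{\alpha-1}\text{ for some }s>0\Big\}.
\]
In the plane with weight $|z|^{-\alpha}$, the number $\Phi_\alpha(s)$ is the cost of the path $(1,0)\to(1,s)\to(0,s)$, while $1/(\alpha-1)$ is the cost of the ray from $(1,0)$ to infinity. Elementary estimates give $3/2<\alpha_*<2$, and numerically $\alpha_*\approx1.67$.

\begin{thm}\label{thm-cone}
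Let $f(z)=|z|^\alpha$.
\begin{enumerate}[(i)]
\item For each $\ep>0$ there is $d_0$ such that the following holds for all $d\ge d_0$ and all $\alpha\ge\alpha_*+\ep$. Almost surely, there is a Euclidean cone with apex $0$ and opening angle less than $\pi$ which contains all but finitely many points of $A_\infty$.
\item For each $\alpha\in(1,\alpha_*)$ there is $d_0$ such that for $d\ge d_0$, almost surely, every half-space misses infinitely many points of $A_\infty$.
\end{enumerate}
\end{thm}

In (i) the dimension does not depend on $\alpha$, so the question of \cite{bg} has a positive answer in each fixed dimension $d\ge d_0$. Our proof does not apply in low dimensions, and we have not computed $d_0$.

Now let $f$ be a $1$-weight function. Define
\[
\gamma=\max_{\partial\A}f,\qquad M=\{a\in\partial\A:f(a)=\gamma\},\qquad
\rho(x,y)=\inf_{s>0}\Big(\gamma D(x,sy)-\log\frac{\mu(sy)}{\mu(x)}\Big).
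\]
The function $\rho$ is nonnegative and depends only on the directions of $x$ and $y$. It is Lipschitz on $\partial\A\times\partial\A$, vanishes on the diagonal, and satisfies the triangle inequality. We extend functions on $\partial\A$ to be constant on rays. Let $\mathcal S$ be the set of continuous functions $b$ on $\partial\A$ such that
\[
b(z)=\min_{a\in M}\big(b(a)+\rho(a,z)\big)\qquad\text{for all }z.
\]

\begin{thm}\label{thm-critical}
Let $d\ge2$ and let $f$ be a $1$-weight function.
\begin{enumerate}[(i)]
\item Almost surely there is $b\in\mathcal S$ such that $\gamma T(0,v)-\log\mu(v)-b(v)\to0$ as $v\to\infty$. Consequently, with $\mathbb B=\{rz:z\in\partial\A,\ 0\le r\le e^{-b(z)}\}$, for each $\ep>0$ and all large $t$,
\[
(1-\ep)e^{\gamma t}\mathbb B\cap\Z^d\subset A_t\subset(1+\ep)e^{\gamma t}\mathbb B.
\]
\item The support of the law of $b$ in $C(\partial\A)$ is exactly $\mathcal S$.
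\item The set $\mathbb B$ is a.s.\ a dilate of a deterministic set if and only if $\rho=0$ on $M\times M$. This condition fails if $M$ is disconnected. In particular it fails for $f(z)=|z|$ when $d$ is large.
\end{enumerate}
\end{thm}

\begin{remark}
If $M$ is a single point, the shape is deterministic up to dilation. For $d=2$ and $f(z)=|z|$, the set $M$ is a closed symmetric subset of a circle. So the planar shape is random up to dilation unless $\A$ is a disc.
\end{remark}

\subsection{Outline}

Section~\ref{sec-metric} compares $T$ with $D$ and reduces Theorem~\ref{thm-cone} to a deterministic problem. Section~\ref{sec-shape} contains the estimates for $\A$. We prove Theorem~\ref{thm-cone} in Section~\ref{sec-cone} and Theorem~\ref{thm-critical} in Section~\ref{sec-critical}. Section~\ref{sec-open} lists open problems.

\section{From passage times to deterministic paths}\label{sec-metric}

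\subsection{Comparison with the weighted metric}

The following lemma is a pathwise form of the estimates of \cite[Section 3.3]{bg}. Let $\len^\pm$ be the $D$-length with the extra factor $1\pm|z|^{-1/6}$ in the integrand. Given a lattice path from $x_0$, let $x_{n+1}$ be its first vertex after $x_n$ with $\mu(x_{n+1}-x_n)\ge|x_n|^{1/2}$, as long as there is one. We call the polygon through the $x_n$ the \emph{skeleton} of the path.

\begin{lem}\label{lem-metric}
Almost surely there is $R_0$ such that the following holds for paths which avoid the Euclidean ball of radius $R_0$.
\begin{enumerate}[(i)]
\item The part of a lattice path between consecutive vertices $x,x'$ of its skeleton has passage time at least $\len^-([x,x'])$.
\item If $\omega$ is a path in $\R^d$ between lattice points $x$ and $y$, there is a lattice path $\pi$ from $x$ to $y$ with $T(\pi)\le\len^+(\omega)+C|y|^{1/2-\alpha}$. Each vertex of $\pi$ is within $C|z|^{1/2}$ of some $z\in\omega$. The same holds, without the last term, for paths to infinity.
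\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq-ka} and the Borel--Cantelli lemma, the following holds for all but finitely many $x\in\Z^d$. Whenever $\mu(y-x)\le2|x|^{1/2}$, we have $|\overline T(x,y)-\mu(y-x)|\le C|x|^{3/10}$, and the $\overline T$-geodesic stays within $C|x|^{1/2}$ of $x$. In this region $f=(1+O(|x|^{-1/2}))f(x)$. This gives (i). For (ii), cut $\omega$ in the same way as in the definition of the skeleton, round the cut points to $\Z^d$, and concatenate $\overline T$-geodesics. The last term accounts for the last piece.
\end{proof}

\subsection{One-endedness and admissible paths}

In this subsection $f(z)=|z|^\alpha$ with $\alpha>1$. The geodesics from $0$ to the points of $A_\infty$ are a.s.\ unique and form a tree. The next proof is a version of Rubin's argument for urns \cite{davis}.

\begin{lem}\label{lem-end}
Almost surely this tree has exactly one infinite ray $\Gamma$ from $0$, and $T(\Gamma)=\tau_\infty$. Each vertex of $\Gamma$ is an ancestor of all but finitely many points of $A_\infty$.
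\end{lem}
\begin{proof}
Every infinite self-avoiding path from $0$ has passage time at least $\tau_\infty$, and every ray of the tree has passage time at most $\tau_\infty$. If there were two rays, some edge $e$ would belong to only one of them. Then the infimum of $T$ over infinite self-avoiding paths through $e$ would equal the infimum over those avoiding $e$. Given the other weights, this happens for at most one value of $Y_e$. The remaining assertions follow from K\"onig's lemma.
\end{proof}

Let $u(y)$ be the infimum of $\int_0^\infty|z|^{-\alpha}dt$ over paths with $z(0)=y$ and $\mu(\dot z)\le1$. This is the $D$-distance from $y$ to infinity, and it is homogeneous of degree $1-\alpha$.

\begin{defn}
Let $z:[0,\infty)\to\R^d\setminus\{0\}$ be a path with $\mu(\dot z)=1$, let $t_*\in(0,\infty]$, and put $J(t)=\int_t^\infty|z|^{-\alpha}ds$. For $\xi\in(0,1)$, the pair $(z,t_*)$ is \emph{$\xi$-admissible} if
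\[
J(t)-J(t_*)\le(1+\xi)u(z(t))\qquad\text{for all }t\le t_*,
\]
and $J(t_*)\le2u(z(t_*))$ in case $t_*<\infty$.
\end{defn}

\begin{lem}\label{lem-adm}
Fix $\xi\in(0,1)$. Almost surely, the skeleton $z^\infty$ of a suitable tail of $\Gamma$ has the following properties.
\begin{enumerate}[(i)]
\item The pair $(z^\infty,\infty)$ is $\xi$-admissible, and $\tau_\infty-T(0,y)\ge(1-\xi)u(y)$ at each vertex $y$ of $z^\infty$.
\item For every $t_1$ and all but finitely many $v\in A_\infty$, there is a $\xi$-admissible pair $(z,t_*)$ with $z=z^\infty$ on $[0,t_1]$, $t_*>t_1$, and $|z(t_*)-v|\le C|v|^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $u\asymp|\cdot|^{1-\alpha}$, nearly optimal paths for $u(y)$ stay outside the ball of radius $c|y|$. Lemma~\ref{lem-metric}(ii) therefore gives $\tau_\infty-T(0,y)\le(1+o(1))u(y)$ as $y\to\infty$.

Choose $y_0\in\Gamma$ with no descendant in a large ball. Let $v$ be a descendant of $y_0$, and let $y$ be a vertex of the skeleton of the geodesic from $y_0$ to $v$. The part of this geodesic after $y$ has passage time less than $\tau_\infty-T(0,y)$. By Lemma~\ref{lem-metric}(i), the part of the skeleton after $y$ has $D$-length at most $(1+\xi/2)u(y)$. A single segment has $D$-length $o(u(y))$, so the bound holds at all points with $\xi$ in place of $\xi/2$. Append a nearly optimal path to infinity. Together with Lemma~\ref{lem-end}, this gives (ii). The same argument applied to $\Gamma$, and Lemma~\ref{lem-metric}(i) once more, give (i).
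\end{proof}

\section{The standard limit shape in high dimensions}\label{sec-shape}

\subsection{Statement and consequences}

For $\theta\in\R^d$ put $\Lambda(\theta)=\sum_i2\cosh\theta_i$. Let $\kappa(\theta)$ be the larger root of $\kappa+(2d-1)/\kappa=\Lambda(\theta)$, and put $\lambda=\kappa-1$. Then $\Lambda-1\le\kappa\le\Lambda$ and $d\kappa/d\Lambda=1+O(1/d)$. Let
\[
\psi(s)=s\sinh s-\cosh s+1,\qquad\Theta=\Big\{\theta:\sum_i\psi(\theta_i)=d\Big\}.
\]
Every ray from the origin meets $\Theta$ once. The function $\psi(s)$ is at least each of $\cosh s-1$, $s^2/2+s^4/8$ and $(|s|-1)e^{|s|}/2$, and it is at most $C(1+|s|)(\cosh s-1)$. Hence on $\Theta$,
\begin{equation}\label{eq-theta}
|\theta|^2\le\tfrac32d,\qquad e^{\|\theta\|_\infty}\le Cd/L,\qquad 2d+cd/L\le\kappa\le\Lambda\le4d,\qquad\ip\theta{\nabla\Lambda}=\Lambda .
\end{equation}
In particular $\|\theta\|_\infty\le L$. Put $\eta=d^{-9/5}$.

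\begin{prop}\label{prop-shape}
For large $d$ we have $H\le\lambda$ on $\R^d$, and $H\ge(1-\eta)\lambda$ on $\Theta$.
\end{prop}

We first record what we will use. Let $\mu_\star(x)=\sup_\theta\ip\theta x/\lambda(\theta)$.

\begin{cor}\label{cor-shape}
\begin{enumerate}[(a)]
\item $\mu_\star\le\mu\le(1-\eta)^{-1}\mu_\star$.
\item We have $H(p)\le Cd\|p\|_\infty$ and
\[
\mu_1H(p)\le(1+o(1))\max(\|p\|_\infty,|p|/L),\qquad\mu_1H(p)\le C(\|p\|_\infty+d^{-1/4}|p|).
\]
In particular $\|x\|_1\le Cd\,\mu(x)$ and $\mu(x)\ge(1-o(1))\mu_1|x|$.
\item Fix a small $\delta>0$. If $d$ is large, $|y|=1$ and $\mu(y)\le(1+\delta)\mu_1$, then $\mu(y-e)\le C\sqrt\delta\,\mu_1$ for some coordinate vector $e$.
\item Suppose $\theta\in\Theta$, $\mu(w)\le1$ and $\ip\theta w\ge(1-\delta)H(\theta)$. For every coordinate vector $e$ and every $t>0$,
\[
\ip we\le2.01\sinh\big(\ip\theta e_++t\big)+4d(\delta+\eta)/t .
\]
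\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows by duality. If $\|p\|_\infty\le1$, then $\beta H(p)\le\Lambda(\beta p)\le2d+e^\beta|p|^2$. Taking $\beta=1$, $\beta=L-3\log L$ and $\beta=L/2$ gives (b).

In (c), the inequality $1\le\mu(y)H(y)$ and (b) show that some coordinate, say $y_1$, is at least $1-2\delta$ up to sign. Put $y^\perp=y-y_1e_1$. Choose $\theta'\in\Theta$ with $\ip{\theta'}{y^\perp}=H(\theta')\mu(y^\perp)\ge d\mu(y^\perp)$, and replace its first coordinate by $0$. The vector $\theta=(L-\log L)e_1+\sqrt\delta\,\theta'$ has $\Lambda(\theta)\le2d(1+\delta+o(1))$. Now $\ip\theta y\le\mu(y)\Lambda(\theta)$ gives $\sqrt\delta\,d\mu(y^\perp)\le C\delta L$.

For (d), subtract $\ip\theta w\ge\lambda(\theta)-4d(\delta+\eta)$ from $\ip{\theta+te}w\le\lambda(\theta+te)$.
\end{proof}

\subsection{Non-backtracking walks}

Let $c_n(x)$ count the $n$-step non-backtracking walks from $0$ to $x$, and put $q_n(x)=\kappa^{-n}e^{\ip\theta x}c_n(x)$. The transfer matrix $e^{\ip\theta{e'}}1_{e'\ne-e}$ has the positive eigenvector $1-e^{-\ip\theta e}/\kappa$, with eigenvalue $\kappa$. Therefore
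\begin{equation}\label{eq-mass}
c\le\sum_xq_n(x)\le C,
\end{equation}
with absolute constants if $e^{\|\theta\|_\infty}\le\kappa/2$, and with constants depending on $\theta$ in general. For $s>\lambda$ we obtain
\[
\E e^{-s\overline T(0,x)}\le\sum_n(1+s)^{-n}c_n(x)\le C(s,\theta)e^{-\ip\theta x}.
\]
Jensen's inequality gives $s\mu(x)\ge\ip\theta x$. This proves $H\le\lambda$.

For the lower bound, fix a point of $\Theta$ and round it to $\theta\in d^{-10}\Z^d$. This changes $H$, $\lambda$ and the quantities in \eqref{eq-theta} by $O(d^{-7})$, which is negligible below. We call $\ip\theta x$ the \emph{height} of $x$.

\begin{lem}\label{lem-walk}
\begin{enumerate}[(a)]
\item $\sum_n\kappa^{-n}c_n(x)\le CLd^{-\|x\|_1/2}$ if $\|x\|_1\le d^{1/4}$.
\item $\sum_{n\ge2}\kappa^{-n}c_n(x)\le CL/d^2$ for all $x$.
\item $\sup_xq_n(x)\le Ce^{-\min(n,d)/5}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $\theta'_i=\frac12L\operatorname{sign}x_i$, with $\operatorname{sign}0=0$. Then $c_n(x)\le\Lambda(\theta')^nd^{-\|x\|_1/2}$ and $\Lambda(\theta')\le(1-c/L)\kappa$. For (b), use $c_n(x)\le C(2d)^{n-2}$ for $n\ge2$.

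By \eqref{eq-mass} it suffices to prove (c) for $n\le d$. Then $q_n$ is at most $C$ times the $n$-step law of the random walk with step probabilities $e^{\ip\theta e}/\Lambda$. Run this walk in continuous time, which costs a factor $C\sqrt n$. At time $n$ its coordinates are independent, and each has an independent Poisson summand of mean $n/\Lambda\le1$, up to sign. So every atom is at most $e^{-nd/\Lambda}$.
\end{proof}

Put
\[
m_0=\lfloor d^{19/10}\rfloor,\quad\Delta=L^{12},\quad\beta(\ell)=L^4\sqrt\ell,\quad\phi(t)=e^{-\min(t,d)/L^2},\quad g=\sum_{n\le m_0}q_n .
\]
A walk needs at least $t/L$ steps to gain height $t$. Hence
\begin{equation}\label{eq-g}
\sum_xg(x)\le d^2,\qquad g(x)\le d^2\phi(\ip\theta x)^2\quad\text{if }\ip\theta x\ge0 .
\end{equation}
Note also that
\begin{equation}\label{eq-beta}
\beta(\ell)\le L^{11}\ \text{ for }\ell\le L^{14},\qquad\beta(\ell)\le\min(\ell,d)/L^3\ \text{ for }L^{14}\le\ell\le m_0 .
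\end{equation}

\subsection{Good blocks}

For a walk $\omega$ and an interval $I=[i,j]$ of length $|I|=j-i\ge1$, let $h(I)$ be the height gained on $I$. Let $S(I)$ be $\lambda$ times the sum of the weights $Y_e$ on $I$. Let $G_I=\sum_{n\le m_0}\kappa^{-n}c_n(\omega_j-\omega_i)$, omitting the term $n=1$ if $|I|=1$.

\begin{lem}\label{lem-block}
There are $m\in[m_0/2,m_0]$, $h\ge m/2$, and a family $\Omega$ of self-avoiding $m$-step walks from $0$ which end at height $h$ and have all interior vertices at heights in $(0,h)$. There are also events $E_\omega$, $\omega\in\Omega$, depending only on the weights along $\omega$, with the following properties.
\begin{enumerate}[(a)]
\item On $E_\omega$ we have $h+\Delta-1\le S([0,m])\le h+\Delta$, and both $h(I)$ and $S(I)$ are within $\beta(|I|)$ of $|I|$ for all $I$.
\item On $E_\omega$ we have $\prod_I(1+G_Ie^{S(I)})\le C$.
\item $Z:=\sum_{\omega\in\Omega}\P(E_\omega)\ge e^{\Delta-L^7}$.
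\end{enumerate}
\end{lem}
\begin{proof}
Sample a non-backtracking walk of $m_0$ steps with probability proportional to $e^{\ip\theta{\omega_{m_0}}}$. By \eqref{eq-mass}, an interval of length $\ell$ traces a given walk of displacement $x$ with probability at most $C\kappa^{-\ell}e^{\ip\theta x}$. We claim that three properties hold with probability $1-o(1)$.

First, the walk is self-avoiding, by Lemma~\ref{lem-walk}(b).

Second, $|h(I)-|I||\le L^3\sqrt{|I|}$ for all $I$. Indeed, for $|I|=\ell$ and $|s|\le1/L$,
\[
\E e^{sh(I)}\le C\big(\kappa((1+s)\theta)/\kappa(\theta)\big)^\ell\le C\exp\big(\ell s+C\ell(|s|/d+s^2L^2)\big).
\]
Take $s=\pm1/(L\sqrt\ell)$ and use a union bound.

Third, with $r=1-1/L$,
\begin{equation}\label{eq-short}
\sum_{|I|\le L^{14}}L^{|I|}G_I^{\,r}\le d^{-1/20}.
\end{equation}
To see this, let $\ell\le L^{14}$. The probability that $I$ contains $j$ disjoint pairs of opposite steps is at most $C(\ell^2/d)^j$. Lemma~\ref{lem-walk}(a) then gives $\E G_I\le CL(\ell/\sqrt d)^\ell$, which we use for $\ell\ge4$. For $\ell\le3$, Lemma~\ref{lem-walk}(b) gives $\E G_I\le CL/d^2$. Here the term $n=1$ occurs only for $\ell=3$, and with probability $O(1/d)$. By Jensen's inequality the left side of \eqref{eq-short} has mean at most $m_0L^C/d^2$, which proves the claim.

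Cut the walk at the last minimum and the first maximum of its height. These occur within $L^6$ steps of its ends. The two cutting times and the height $h$ between them take at most $d^C$ values. By the pigeonhole principle we obtain $m$, $h$ and a family $\Omega$ with the three properties above and with $|\Omega|\kappa^{-m}e^h\ge d^{-C}$.

Fix $\omega\in\Omega$. Under $\widetilde\P$, let its weights be independent exponentials of rate $\kappa$. Put $S=S([0,m])$ and $\sigma(I)=mS(I)/S$. The variables $\sigma(I)$ are independent of $S$. By Jensen's inequality, $\widetilde\E e^{s\sigma(I)}\le(1-s)^{-|I|}$ for $s<1$. Using \eqref{eq-short}, we find that with probability $1-o(1)$,
\[
|\sigma(I)-|I||\le L^3\sqrt{|I|}\ \text{ for all }I,\qquad\sum_{|I|\le L^{14}}(G_Ie^{\sigma(I)})^r\le1 .
\]
The gamma variable $S$ lies in $[h+\Delta-1,h+\Delta]$ with probability at least $e^{-CL^6}$. Let $E_\omega$ be the intersection of these events. Then (c) follows from $\P(E_\omega)=\kappa^{-m}\widetilde\E[e^S1_{E_\omega}]$.

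On $E_\omega$ we have $S/m=1+O(L^3/\sqrt m)$. This gives (a), and it bounds the factors in (b) with $|I|\le L^{14}$. For longer intervals, \eqref{eq-g} and \eqref{eq-beta} give
\[
G_Ie^{S(I)}\le d^2\phi(|I|/2)^2e^{2\beta(|I|)}\le d^2e^{-L^{11}},
\]
and there are at most $d^4$ such intervals.
\end{proof}

Let $Q(x)=Z^{-1}\sum_{\omega:\,\omega_m=x}\P(E_\omega)$, a probability distribution on $\Z^d$.

\begin{lem}\label{lem-Q}
For $k\ge1$ we have $\sup_xQ^{*k}(x)\le Ce^{-d/24}k^{-3/2}$.
\end{lem}
\begin{proof}
We have $Q\le e^{L^7}q_m\le e^{-d/6}$. By interpolation it suffices to prove $\sup Q^{*k}\le Ck^{-2}$.

An affine subspace of dimension at most $3$ contains at most $(2m+1)^3$ points of the support of $Q$. So five independent samples of $Q$ are affinely independent with probability at least $1/2$. Generate each step by drawing five samples and choosing one uniformly, and condition on the samples. Except with probability $e^{-ck}$, there are $2K$ affinely independent quintuples with $K=\lfloor k/8\rfloor$. By Fourier inversion and H\"older's inequality, every atom is then at most the probability that two independent multinomial vectors, with $K$ trials and five equally likely classes, coincide. This probability is $O(k^{-2})$.
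\end{proof}

\subsection{Proof of Proposition~\ref{prop-shape}}

A \emph{chain} is a concatenation of $n$ translates of members of $\Omega$. It is \emph{good} if the translated event $E_\omega$ occurs for each block. The $j$th blocks of all chains lie in the slab of heights $[(j-1)h,jh]$, and blocks in different slabs share no edge. So the number $N_n$ of good chains has mean $Z^n$. We will show that $\E N_n^2\le C(d)Z^{2n}$.

Fix a chain $\pi$, and condition on weights along $\pi$ which make it good. It suffices to bound the conditional mean of $N_n/Z^n$ by $C(d)$. Consider the $j$th block of $\pi$. Write $\pi_0,\dots,\pi_m$ for its vertices, and put $h_a=h([0,a])$ and $S_a=S([0,a])$. Let $V_j(x,y)$ be $Z^{-1}$ times the conditional mean number of good blocks from $x$ to $y$ in this slab which share an edge with $\pi$. We claim that
\begin{equation}\label{eq-V}
V_j(x,y)\le Ce^{L^7}\sum_{a,b}g(\pi_a-x)\,e^{h_b-h_a-(S_b-S_a)}\,g(y-\pi_b).
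\end{equation}

By Markov's inequality, the conditional probability that a block is good is at most $e^{h+\Delta}$ times a product over its edges. An edge of $\pi$ contributes $e^{-\lambda Y_e}$, and any other edge contributes $\kappa^{-1}$. Let $\pi_a$ and $\pi_b$ be the first and last of $\pi_0,\dots,\pi_m$ visited by the block. Between these visits the block consists of edges of $\pi$ and of detours, with at most one detour joining the ends of each interval $I$. The detours determine, by parity, which edges of $\pi$ are used. Moreover, an edge of $\pi$ between $\pi_a$ and $\pi_b$ must be used unless some detour straddles it. So the total weight of the possible middle parts is at most $e^{-|S_b-S_a|}\prod_I(1+G_Ie^{S(I)})$. Lemma~\ref{lem-block} now gives \eqref{eq-V}.

Expand the conditional mean of $N_n/Z^n$ according to the slabs $j_1<\dots<j_k$ in which an edge is shared with $\pi$. Use \eqref{eq-V} in these slabs and the kernel $Q$ in the others. Suppose the chain leaves $\pi$ at index $b$ in slab $j$ and next meets it at index $a$ in slab $j'$. The sum over the intermediate endpoints is at most
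\[
Cd^4\,\phi(h-h_b)\,\phi(h_a)\,(j'-j)^{-3/2}.
\]
For $j'=j+1$ this follows from \eqref{eq-g}. For $j'>j+1$ it follows from Lemma~\ref{lem-Q} and $\phi\ge e^{-d/L^2}$. Likewise, the part before slab $j_1$ contributes at most $Cd^4\phi(h_a)j_1^{-3/2}$. The part after the last shared vertex contributes at most $d^2\le d^2e^d\phi(h-h_b)$.

Within one slab, Lemma~\ref{lem-block}(a) gives
\[
h_b-h_a-(S_b-S_a)\le1-\Delta+2\beta(a)+2\beta(m-b).
\]
By \eqref{eq-beta}, $\phi(h_a)e^{2\beta(a)}\le e^{2L^{11}}$, and the same holds at the other end. Summing over $a$, $b$ and the gap to the previous slab, each of the $k$ slabs contributes at most
\[
Cd^8e^{L^7+4L^{11}-\Delta}\le\tfrac12 .
\]
The conditional mean is therefore at most $1+d^2e^d\sum_{k\ge1}2^{-k}$.

It follows that $\P(N_n>0)\ge c(d)>0$ for all $n$. On this event some vertex of height $nh$ is reached by time $n(h+\Delta)/\lambda$. By \eqref{eq-ka}, $H(\theta)\ge\lambda h/(h+\Delta)$. Since $\Delta/h=o(\eta)$, this completes the proof. \qed

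\section{Proof of the cone containment result}\label{sec-cone}

Throughout this section $f(z)=|z|^\alpha$. Constants may depend on a fixed lower bound for $\alpha-1$. We treat three ranges of $\alpha$. For $\alpha\ge L^5$ the cluster stays near an orthant. For $\alpha_1\le\alpha\le L^5$, where $\alpha_1$ is a large absolute constant, it stays near an orthant in a few coordinates. For bounded $\alpha$ it follows an axis, and the problem becomes planar.

\subsection{Estimates for admissible paths}

Put $a=\sqrt{\min(\alpha,d)}$. We have
\begin{equation}\label{eq-u}
(1-o(1))\frac{\mu_1|y|^{1-\alpha}}{\alpha-1}\le u(y)\le Ca\frac{\mu_1|y|^{1-\alpha}}{\alpha-1}.
\end{equation}
The lower bound comes from Corollary~\ref{cor-shape}(b). For the upper bound, move either radially or parallel to an axis.

Let $(z,t_*)$ be $\xi$-admissible, and define the increasing function
\[
U(t)=\big((\alpha-1)J(t)/\mu_1\big)^{-1/(\alpha-1)}.
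\]
For $t\le t_*<\infty$, the triangle inequality gives $u(z(t_*))\le3u(z(t))$. Hence $u(z(t))\le J(t)\le8u(z(t))$ for $t\le t_*$. Note that $\dot U/U=|z|^{-\alpha}/((\alpha-1)J)$ and that $a^{1/(\alpha-1)}\le C$. So \eqref{eq-u} gives, for $t\le t_*$,
\begin{equation}\label{eq-U}
U\asymp|z|,\qquad\dot U\ge\frac c{a\mu_1},\qquad t\le Ca\mu_1|z(t)|,\qquad|z(s)|\ge c|z(t)|\ \text{ for all }s\ge t .
\end{equation}

Define $t^\xi$ by $J(t^\xi)=J(t_*)/\xi$, with $t^\xi=\infty$ if $t_*=\infty$. For the paths of Lemma~\ref{lem-adm}(ii), this time exists for all but finitely many $v$, and it tends to infinity with $v$. Admissibility gives
\begin{equation}\label{eq-near}
J(t)\le(1+9\xi)u(z(t))\qquad\text{for }t\le t^\xi .
\end{equation}
Suppose that $t_*<\infty$ and $\xi^{-1/(\alpha-1)}\le C$. Then $|z|$ varies by a bounded factor on $[t^\xi,t_*]$. Integrating $dt=-|z|^\alpha J\,d\log J$ over this interval gives
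\begin{equation}\label{eq-last}
t_*-t^\xi\le C\mu_1\alpha^{-1/2}\log(1/\xi)\,|z(t^\xi)| .
\end{equation}

The next lemma says that spreading mass among coordinates does not help a path to escape.

\begin{lem}\label{lem-rearr}
We have $u(y')\ge(1-\eta)u(y)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $|y'_i|\le|y_i|$ for all $i$.
\item $y$ and $y'$ differ only in coordinates $i$ and $j$, $|y|=|y'|$, and $|y_j|\le|y'_j|\le|y'_i|$.
\end{enumerate}
\end{lem}
\begin{proof}
Define $u_\star$ like $u$, with $\mu_\star$ in place of $\mu$. By Corollary~\ref{cor-shape}(a) it suffices to show $u_\star(y)\le u_\star(y')$. In case (i), take a path from $y'$ and replace each coordinate of its starting point and of its velocity by the absolute value. Then increase the starting coordinates.

In case (ii), let $F$ act on the $(i,j)$-plane and fix the other coordinates. It preserves the planar radius, folds the angle into $[0,\pi/4]$ by lattice symmetries, and then replaces the angle $\varphi$ by $(\varphi-\delta)_+$. Choose $\delta\ge0$ so that $Fy'$ equals $y$ up to signs. Since $F$ does not increase planar angles between vectors, $\ip{Fx}{Fx'}\ge\ip x{x'}$.

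We also have $\mu_\star(Fx)\le\mu_\star(x)$. Indeed, we may assume that $x$ and a given $\theta$ both have planar angle in $[0,\pi/4]$. Turn $\theta$ toward the diagonal by the angle between $x$ and $Fx$, stopping at the diagonal. The resulting vector $\theta'$ satisfies $\ip{\theta'}x\ge\ip\theta{Fx}$. It also satisfies $\Lambda(\theta')\le\Lambda(\theta)$, because $\cosh\sqrt s$ is convex.

Now apply $F$ to the starting point and to all velocities of a path from $y'$. The new path is no faster for $\mu_\star$, and it is at least as far from the origin at all times.
\end{proof}

\begin{lem}\label{lem-step}
Suppose $a\sqrt{\xi+\eta}$ is sufficiently small. Let $(z,t_*)$ be $\xi$-admissible and let $t\le t^\xi$. Put
\[
y=z(t),\qquad h=\sqrt\xi\,\mu_1|y|/\alpha,\qquad w=(z(t+h)-y)/h .
\]
Then $t+h\le t_*$, and there is $\theta\in\Theta$ with the following properties, where $\delta=Ca\sqrt\xi$.
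\begin{enumerate}[(a)]
\item $\ip\theta w\ge(1-\delta)H(\theta)$.
\item $(U(t+h)-U(t))/h\ge(1-\delta)\,U(t)H(\theta)/(|\theta||y|)$.
\item Let $e$ be a coordinate vector, $i\le d$ and $r\le1/10$. If $\ip ye\le r|y_i|$ and $\sigma:=\sqrt{\xi+\eta}\,|y|/\alpha\le r|y_i|/100$, then
\[
\ip\theta e\le1.02\,r|\theta_i|+CaL\sqrt{\xi+\eta}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Put $J=J(t)$, $k=|y|^{-\alpha}$ and $p(t)=\alpha\int_t^\infty|z|^{-\alpha-2}z\,ds$, and write $p=p(t)$. Translate the path after time $t$ by $\zeta$, where $|\zeta|\le C\ep|y|/\alpha$ and $\ep$ is small. Taylor's formula and \eqref{eq-U} give
\begin{equation}\label{eq-taylor}
u(y+\zeta)\le J-\ip p\zeta+C\ep^2J .
\end{equation}
By \eqref{eq-near}, this implies
\begin{equation}\label{eq-grad}
\ip p\zeta\le u(y)-u(y+\zeta)+C(\xi+\ep^2)J .
\end{equation}
Within $\mu$-distance $h$ of $y$ we have $|z|^{-\alpha}=(1+O(\sqrt\xi))k$. By \eqref{eq-u}, $hk\le C\sqrt\xi J$, which gives $t+h\le t_*$. Also by \eqref{eq-u}, $\xi J\le Ca\sqrt\xi\,hk$.

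Applying \eqref{eq-grad} to all $\zeta$ with $\mu(\zeta)=h$ gives $H(p)\le(1+\delta)k$. Next apply \eqref{eq-taylor} at time $t+h$ with $\zeta=-hw$. Together with \eqref{eq-near} this gives
\[
h\ip{p(t+h)}w\ge J-J(t+h)-C\xi J\ge(1-\delta)hk .
\]
Since $|p(t+h)-p|\le C\sqrt\xi\mu_1k$ and $|w|\le2/\mu_1$, we get $\ip pw\ge(1-\delta)k$, after increasing the constant in $\delta$. Let $\theta$ be the point of $\Theta$ on the ray through $p$. Then (a) holds, and $H(p)=(1+O(\delta))k$.

Taking $\zeta=-\sqrt\xi\,y/\alpha$ in \eqref{eq-grad} and using the homogeneity of $u$, we get
\[
(1-C\sqrt\xi)(\alpha-1)J\le\ip py\le|p||y| .
\]
Inserting this in the formula for $\dot U/U$ proves (b).

For (c), we may assume $e=e_j$. Increase $y_j$ by $\sigma$. If this does not increase $|y_j|$, call the resulting point $y'$. Otherwise $i\ne j$, and we also decrease $|y_i|$ so that the resulting point $y'$ has $|y'|=|y|$. This moves the $i$th coordinate by at most $1.02\,r\sigma$. In both cases Lemma~\ref{lem-rearr} applies, and \eqref{eq-grad} gives
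\[
\sigma\ip pe\le1.02\,r\sigma|p_i|+C(\xi+\eta)J .
\]
Divide by $\sigma$, and multiply by $H(\theta)/H(p)\le Cd/k$. Finally use $\alpha J/|y|\le Ca\mu_1k$ and $d\mu_1\le L$.
\end{proof}

\subsection{Large exponents}

We prove Theorem~\ref{thm-cone}(i) for $\alpha\ge\alpha_1$. In each of two cases we choose $\xi$ and take the paths $(z,t_*)$ of Lemma~\ref{lem-adm}(ii). We then choose a nonempty set $\Sigma$ of coordinate vectors, containing no opposite pair and depending only on $z^\infty$. With $\ell(x)=\sum_{e\in\Sigma}\ip xe$, we show that
\begin{equation}\label{eq-goal}
\ell(z(t_*))\ge|z(t_*)|/2
\end{equation}
for all but finitely many $v$. It follows that all but finitely many points of $A_\infty$ lie in the cone $\{x:\ell(x)\ge|x|/3\}$, whose opening angle is less than $\pi$.

In both cases we follow $z$ from a starting time $t_1$ in the steps $t\mapsto t+h$ of Lemma~\ref{lem-step}. We stop at the first step time after $t^\xi$, and let $\bar y$ be the position at that time. For a suitable $\ep$ we show by induction that at all step times,
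\begin{equation}\label{eq-inv}
\ip{z(t)}e\le\ep U(t)\qquad\text{for all }e\notin\Sigma .
\end{equation}
For the induction step it suffices to deduce from \eqref{eq-inv} that
\begin{equation}\label{eq-ind}
\ip we\le\ep\,(U(t+h)-U(t))/h .
\end{equation}

\medskip\noindent\textit{Case 1: $\alpha\ge L^5$.} Take $\xi=d^{-10}$, $\ep=d^{-3/4}$ and $t_1=0$. Let $\Sigma$ generate a closed orthant containing $z(0)$. Then \eqref{eq-inv} holds at time $0$. Assume it at time $t$, and let $e\notin\Sigma$.

The coordinates with $|y_i|\ge|y|/(10\sqrt d)$ carry at least $99\%$ of $|y|^2$. So one of them satisfies $|\theta_i|/|y_i|\le1.01|\theta|/|y|$. Apply Lemma~\ref{lem-step}(c) with this $i$ and with $r=\ep U/|y_i|=O(d^{-1/4})$. We get
\[
\ip\theta e\le1.04\,\ep|\theta|U/|y|+CLd^{-2/5}=O(d^{-1/4}).
\]
Corollary~\ref{cor-shape}(d), with parameter $d^{-2/5}$, then gives
\begin{equation}\label{eq-wrong}
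\ip we\le2.11\,\ep|\theta|U/|y|+CLd^{-2/5}=O(d^{-1/4}).
\end{equation}
On the other hand, $H(\theta)\ge(1-o(1))(2d+|\theta|^2)$ and $|\theta|^2\le\frac32d$. Hence $(1-\delta)H(\theta)\ge2.11|\theta|^2+0.3d$. By Lemma~\ref{lem-step}(b), the right side of \eqref{eq-ind} is at least $2.11\,\ep|\theta|U/|y|+cd^{-1/4}$. This proves \eqref{eq-ind}.

By Lemma~\ref{lem-step}(a), $\mu(w)\ge1/2$, so $\|w\|_1\ge1/(2\mu_1)\ge cd/L$. By \eqref{eq-wrong}, the coordinates of $w$ with the wrong sign have total size $O(d^{3/4})$. Thus $\ell(w)\ge0.9\|w\|_1$ at every step. Summing gives $\ell(\bar y)\ge0.9\|\bar y\|_1\ge0.9|\bar y|$. Finally, by \eqref{eq-last} and Corollary~\ref{cor-shape}(b),
\[
\|z(t_*)-\bar y\|_1\le CL^2\alpha^{-1/2}|\bar y|=o(|\bar y|).
\]
This proves \eqref{eq-goal}.

\medskip\noindent\textit{Case 2: $\alpha_1\le\alpha\le L^5$.} Now $a=\sqrt\alpha$. Take $\xi=a^{-20}\ge\eta$, $\ep=a^{-2}$ and $t_1=\mu(z(0))$. For $t_1\le t\le t_*$, \eqref{eq-U} gives $\mu(z(t))\le2t\le Ca\mu_1|z(t)|$. Since $|z|^2\le\mu(z)H(z)$, Corollary~\ref{cor-shape}(b) implies
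\[
\|z(t)\|_\infty\ge c|z(t)|/a .
\]
Let $\Sigma=\{e:\ip{z(t_1)}e>\ep U(t_1)\}$. If $\alpha_1$ is large, then $1\le|\Sigma|\le Ca^4$. By construction \eqref{eq-inv} holds at time $t_1$. Assume it at time $t$, and let $e\notin\Sigma$.

Apply Lemma~\ref{lem-step}(c) with $|y_i|=\|y\|_\infty$ and $r=\ep U/|y_i|\le C/a$. This gives $\ip\theta e\le L/4$. Corollary~\ref{cor-shape}(d), with parameter $L/4$, then gives
\[
\ip we\le C\sqrt d+Ca^{-9}d/L\le Ca^{-9}/\mu_1 .
\]
By \eqref{eq-U}, the right side of \eqref{eq-ind} is at least $ca^{-3}/\mu_1$. So \eqref{eq-ind} holds.

Put $w'=\sum_{e\notin\Sigma}\ip we_+e$. Then $w-w'$ is a nonnegative combination of elements of $\Sigma$. We have $|w'|^2=\ip{w'}w\le H(w')$, so Corollary~\ref{cor-shape}(b) gives $|w'|\le Ca^{-9/2}/\mu_1$. Sum over the steps and use \eqref{eq-U}. We obtain $\bar y=z(t_1)+x+x'$, where
\[
\ell(x)\ge|x|,\qquad|x'|\le Ca^{-7/2}|\bar y|,\qquad|\ell(x')|\le Ca^{-3/2}|\bar y| .
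\]
Also $\ell(z(t_1))\ge0$, and $|z(t_1)|\le|\bar y|/10$ for all but finitely many $v$. Hence $\ell(\bar y)\ge0.8|\bar y|$.

By Corollary~\ref{cor-shape}(b), both $|\ell(\cdot)|$ and $|\cdot|$ are at most $C\mu(\cdot)/\mu_1$. By \eqref{eq-last}, they change by at most $C\alpha^{-1/2}(\log\alpha)|\bar y|$ between $\bar y$ and $z(t_*)$. This proves \eqref{eq-goal} if $\alpha_1$ is a sufficiently large absolute constant.

\subsection{Bounded exponents: reduction to the plane}

From now on $\alpha$ lies in a compact set $K\subset(1,\infty)$, and constants may depend on $K$. We divide $\mu$ and all passage times by $\mu_1$, so that $\mu_1=1$.

\begin{lem}\label{lem-axis}
For each $\delta\in(0,1/10]$ there are $\xi>0$ and $d_0$ with the following property. Let $d\ge d_0$, $\alpha\in K$, and let $(z,t_*)$ be $\xi$-admissible. There are a time $t_1$, depending only on $z(0)$ and the parameters, and a coordinate vector $e$ such that
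\[
\mu\big(z(t)-|z(t)|e\big)\le\delta|z(t)|\qquad\text{for }t_1\le t\le t^\xi .
\]
\end{lem}
\begin{proof}
Let $R$ be a large constant. If $t\ge t_1$ and $t_1$ is large enough, there is $t'\ge\mu(z(0))$ with $t-t'=R|z(t')|$. Rescale so that $y=z(t')$ has $|y|=1$. Then $\mu(y)\le2t'\le C$, by \eqref{eq-U}. Put $x(s)=z(t'+s)-y$. Corollary~\ref{cor-shape}(b) gives
\[
|z(t'+s)|^2\le1+2s(\|y\|_\infty+o(1))+|x(s)|^2,\qquad|\dot x|\le1+o(1).
\]
Moving from $y$ along its largest coordinate shows that
\[
u(y)\le\int_0^\infty(1+2s\|y\|_\infty+s^2)^{-\alpha/2}ds .
\]
If $|x(R)|\le R-1$, then $|x(s)|\le(1+o(1))s-1$ for all $s\ge R$. This gives $J(t')\ge u(y)+c(R)-o(1)$, which contradicts \eqref{eq-near} when $\xi$ is small and $d$ is large.

So $\mu(x(R))\le R\le\frac R{R-1}|x(R)|$. By Corollary~\ref{cor-shape}(c), the point $z(t)=y+x(R)$ is within $\mu$-distance $C\sqrt R$ of $|z(t)|e$ for some $e$. This proves the bound if $R$ is large. By continuity, $e$ does not depend on $t$.
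\end{proof}

We need the following property of $\alpha_*$. For fixed $s$,
\[
\Phi_\alpha(s)-\frac1{\alpha-1}=\int r^{-\alpha}\varrho(dr).
\]
Here $\varrho$ is the image under $|\cdot|$ of arc length on the path $(1,0)\to(1,s)\to(0,s)$, minus Lebesgue measure on $[1,\infty)$. This signed measure is nonnegative below $R=\sqrt{1+s^2}$ and nonpositive above $R$. So $R^\alpha\int r^{-\alpha}\varrho(dr)$ is strictly increasing in $\alpha$. Consequently
\begin{equation}\label{eq-star}
\Phi_\alpha(s)<\tfrac1{\alpha-1}\ \text{ for some $s$ if }\alpha<\alpha_*,\qquad\Phi_\alpha(s)>\tfrac1{\alpha-1}\ \text{ for all $s$ if }\alpha>\alpha_* .
\end{equation}

In the plane, put $k(x,y)=(x^2+y^2)^{-\alpha/2}$ and $u_0(x,y)=\int_x^\infty k(x',y)\,dx'$.

\begin{lem}\label{lem-plane}
Let $\alpha>\alpha_*$. Let $\omega=(x,y):[0,t_*]\to\R\times[0,\infty)$ be a Lipschitz path with $\omega(0)=0$, $|\dot x|+|\dot y|\le1$ and $|\omega(t)|\ge ct$. Suppose that for all small $t>0$,
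\[
y(t)\le x(t)/2\qquad\text{and}\qquad\int_t^{t_*}k(\omega)\,ds\le u_0(\omega(t)).
\]
Then $x(t_*)>0$.
\end{lem}
\begin{proof}
We have $\partial_xu_0=-k$ and $|\partial_yu_0|\le(y/x)k$. So near $t=0$ the nonnegative function $u_0(\omega(t))-\int_t^{t_*}k$ has derivative at least $k|\dot y|/2$. Thus $k|\dot y|$ is integrable at $0$. Since $x\asymp|\omega|\asymp t$ there, it follows that $yx^{-\alpha}\to0$ as $t\to0$.

We next build a function $B$ which bounds costs from below. Put
\[
N_\pm(s)=\alpha\int_0^s(1\pm r)(1+r^2)^{-\alpha/2-1}dr .
\]
The substitution $r\mapsto1/r$ shows that $N_-(\infty)>0$. Hence $N_-\ge0$ everywhere, and $N_+(\infty)=N_-(\infty)+2>2$. Define $s_*$ by $N_+(s_*)=2$. On the punctured quadrant let
\[
B(x,y)=-\frac{\bar x^{1-\alpha}}{\alpha-1}+\int_0^yk(\bar x,y')\,dy'+\int_x^{\bar x}k(x',y)\,dx',\qquad\bar x=\max(x,y/s_*).
\]
This function is locally Lipschitz and homogeneous of degree $1-\alpha$. The partial derivative of the right side in $\bar x$ is $\bar x^{-\alpha}(2-N_+(y/\bar x))$.

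For $y<s_*x$ we find $\partial_yB=k$ and
\[
\partial_xB=-k+x^{-\alpha}(2-N_+(y/x))=k-x^{-\alpha}N_-(y/x)\in[-k,k].
\]
For $y>s_*x$ we find $\partial_xB=-k$ and $\partial_yB\le k$. In this second region, Euler's identity gives $y\partial_yB=(1-\alpha)B+xk$, which is nonnegative where $B\le0$. So both partial derivatives of $\min(B,0)$ are bounded in absolute value by $k$ almost everywhere. Along $\omega$, the function $\min(B,0)$ therefore changes by at most $\int k\,dt$.

By \eqref{eq-star}, $B(0,s_*)=\Phi_\alpha(s_*)-1/(\alpha-1)>0$. As $t\to0$ we have
\[
-B(\omega(t))\ge u_0(x,0)-yx^{-\alpha}\ge u_0(\omega(t))-o(1).
\]
Suppose $x(t_*)\le0$. Then $B(\omega)$ first vanishes at some time $t'<t_*$, before $\omega$ leaves the quadrant. For small $t$ we obtain
\[
\int_t^{t_*}k\ge u_0(\omega(t))-o(1)+\int_{t'}^{t_*}k,
\]
which contradicts the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-cone}}

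For (i), it remains to treat $K=[\alpha_*+\ep,\alpha_1]$. Let $\xi$, $t_1$ and $e$ be as in Lemma~\ref{lem-axis} with $\delta=1/10$. We claim that there is $n$ with the following property. If $d\ge n$, $\alpha\in K$, and $(z,t_*)$ is $(1/n)$-admissible with $n(|z(0)|+t_1)\le|z(t_*)|<\infty$, then
\[
\ip{z(t_*)}e\ge|z(t_*)|/n .
\]
In Lemma~\ref{lem-adm}(ii), the vector $e$ is determined by $z^\infty(t_1)$. So the claim implies (i).

Suppose the claim fails for all $n$, and rescale the counterexamples so that $|z(t_*)|=1$. Then $z(0)\to0$ and $t_1\to0$. By \eqref{eq-U}, we have $c\le t^\xi\le t_*\le C$ and $|z(t)|\ge ct$. Put $x=\ip ze$ and $y=|z-xe|$. Corollary~\ref{cor-shape}(b), applied to $\pm e$ plus a unit vector orthogonal to $e$, gives $|\dot x|+|\dot y|\le1+o(1)$. Moving parallel to $e$ shows that $u(z)\le u_0(x,y)$. Lemma~\ref{lem-axis} gives $y\le x/2$ on $[t_1,t^\xi]$.

Along a subsequence, $\alpha$, $t_*$ and the paths $(x,y)$ converge. The limit satisfies the hypotheses of Lemma~\ref{lem-plane} and has $x(t_*)\le0$. This contradiction proves (i).

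For (ii), fix $\alpha<\alpha_*$. By \eqref{eq-star} there are $s,\ep>0$ such that the planar path $(1,0)\to(1,s)\to(-\ep,s)$ has cost at most $(1-3\ep)/(\alpha-1)$. Choose $\delta$ small in terms of $\ep$, and then take $\xi$ small and $d$ large. Apply Lemma~\ref{lem-axis} to $z^\infty$. All sufficiently distant vertices $y$ of $z^\infty$ satisfy $\mu(y-|y|e)\le\delta|y|$. By Lemma~\ref{lem-adm}(i) and \eqref{eq-u}, they also satisfy
\[
\tau_\infty-T(0,y)\ge(1-\ep)|y|^{1-\alpha}/(\alpha-1).
\]
Let $e'$ be any coordinate vector orthogonal to $e$. Go from $y$ to $|y|e$, and then follow the planar path, scaled by $|y|$, in the plane spanned by $e$ and $e'$. The total $D$-length is at most $(1-2\ep)|y|^{1-\alpha}/(\alpha-1)$. By Lemma~\ref{lem-metric}(ii), for arbitrarily large $|y|$ the set $A_\infty$ contains lattice points within bounded distance of $|y|e$ and of each point $|y|(se'-\ep e)$. The convex hull of $e$ and the vectors $se'-\ep e$ contains a neighborhood of the origin. So every half-space misses infinitely many points of $A_\infty$. \qed

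\section{Proof of the limit shape result}\label{sec-critical}

In this section $d\ge2$ and the $1$-weight function $f$ are fixed. By a change of time we may assume that $\gamma=1$, so that $f\le\mu$.

Put $\ell(x,y)=\log(\mu(y)/\mu(x))$. The \emph{excess} of a path from $x$ to $y$ is $\mathcal E=\len^D-\ell(x,y)$. It is additive and invariant under dilation. It vanishes on outward radial segments with direction in $M$, and
\begin{equation}\label{eq-excess}
d\mathcal E\ge\Big(\frac{\mu(z)}{f(z)}-1\Big)\frac{\mu(dz)}{\mu(z)}\ge0 .
\end{equation}
The infimum of the excess over paths from the ray of $x$ to the ray of $y$ is $\rho(x,y)$. Along a path of bounded excess, $\mu$ can decrease by at most a bounded factor.

Since $d\len^D=d\log\mu+d\mathcal E$, and $\mu^{-1/6}d\log\mu$ is an exact differential, every path outside the ball of radius $cR$ satisfies
\begin{equation}\label{eq-error}
|\len^\pm-\len^D|\le CR^{-1/6}(1+\mathcal E).
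\end{equation}
The point is that this bound does not depend on the number of scales crossed.

For an integer $R$, let $Q_R=[-R,R]^d$, and let $\partial_R$ be the set of vertices outside $Q_R$ which are adjacent to it. Let $T^R$ be the passage time over paths avoiding $Q_R$. Put
\[
\rho_M(x,y)=\min_{a\in M}\big(\rho(x,a)+\rho(a,y)\big)\ge\rho(x,y).
\]
For $a\in M$, let $x_a\in\partial_R$ be a vertex within bounded distance of the ray through $a$.

\begin{lem}\label{lem-crit}
Fix $\ep>0$. With probability tending to $1$ as $R\to\infty$, the following inequalities hold for all sufficiently large $v$, all $x\in\partial_R$ and all $a\in M$:
\begin{enumerate}[(a)]
\item $T(x,v)\le\ell(x,v)+\rho_M(x,v)+\ep$;
\item $T^R(x,v)\ge\ell(x,v)+\rho_M(x,v)-\ep$;
\item $T^R(x_a,v)\le\ell(x_a,v)+\rho(a,v)+\ep$.
\end{enumerate}
\end{lem}
\begin{proof}
By compactness, paths which realize $\rho$ up to $\ep/4$ can be chosen so that $\mu$ varies along them by a uniformly bounded factor.

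For (a), let $a$ attain $\rho_M(x,v)$. Follow such a path from $x$ to the ray of $a$, move outward along this ray, and finish with such a path from the ray of $a$ to $v$. This is possible when $v$ is large. Now apply Lemma~\ref{lem-metric}(ii) and \eqref{eq-error}.

For (c), begin with $O(R^{2/3})$ lattice steps outside $Q_R$, leading to a vertex near the ray of $a$ at distance $R^{2/3}$ from $Q_R$. With high probability $Y_e\le C\log R$ throughout $Q_{2R}$, so these steps take time $o(1)$. Continue outward as in (a). The lattice path given by Lemma~\ref{lem-metric}(ii) avoids $Q_R$.

For (b), take a lattice path $\pi$ from $x$ to $v$ outside $Q_R$. Complete its skeleton by a segment ending at $v$, and let $\mathcal E$ be the excess of the resulting polygon. By Lemma~\ref{lem-metric}(i) and \eqref{eq-error},
\[
T(\pi)\ge\ell(x,v)+(1-CR^{-1/6})\mathcal E-CR^{-1/6}.
\]
We may therefore assume that $\mathcal E$ is bounded. Since $\ell(x,v)\to\infty$, \eqref{eq-excess} shows that the polygon contains a point whose direction is within $o(1)$ of $M$ as $v\to\infty$. Hence $\mathcal E\ge\rho_M(x,v)-o(1)$.
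\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-critical}]
For (i), decompose a path from $0$ to $v$ at its last exit from $Q_R$. Parts (a) and (b) of Lemma~\ref{lem-crit} show that, for all large $v$, the quantity $T(0,v)-\log\mu(v)$ is within $\ep$ of
\[
b_R(v)=\min_{x\in\partial_R}\big(T(0,x)-\log\mu(x)+\rho_M(x,v)\big).
\]
The triangle inequality for $\rho$ shows that $b_R\in\mathcal S$. Almost surely, for every $\ep>0$ some $R$ has this property. The corresponding functions $b_R$ are uniformly Cauchy as $\ep\to0$. Since $\mathcal S$ is closed, their limit $b$ belongs to $\mathcal S$. This proves (i).

For (ii), fix $b_0\in\mathcal S$ and $\ep>0$, and take $R$ large. The event that (b) and (c) hold has positive probability, and it depends only on edges with both endpoints outside $Q_R$. Consider also the event that the edges inside $Q_R$ have total passage time at most $\ep$, and that each edge from $Q_R$ to a vertex $x\in\partial_R$ has passage time within $\ep$ of $\log\mu(x)+b_0(x)>0$. This event has positive probability and is independent of the first.

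Suppose both events occur. By (b) and the inequality $b_0(v)\le b_0(x)+\rho(x,v)$, we have $b\ge b_0-2\ep$. By (c),
\[
b\le\min_{a\in M}\big(b_0(a)+\rho(a,\cdot)\big)+4\ep=b_0+4\ep .
\]
So $b_0$ is in the support, which proves (ii).

By (ii), the shape is deterministic up to dilation exactly when all members of $\mathcal S$ differ by constants. This is the case if $\rho=0$ on $M\times M$. Conversely, $\rho(a,\cdot)\in\mathcal S$ for each $a\in M$. If $\rho(a,\cdot)-\rho(a',\cdot)$ is constant, then $\rho(a,a')=-\rho(a',a)$, so both vanish. Now suppose that $M$ is the union of two disjoint nonempty compact sets. A path from one to the other must change direction by a fixed amount within a region where $\mu/f\ge1+c$. By \eqref{eq-excess}, $\rho$ is positive between the two sets.

Finally, let $f(z)=|z|$ and let $d$ be large. Each $x\in M$ maximizes $|\cdot|$ on $\A$. Hence $H(x)=\ip xx$ and $|x|\ge1/\mu_1\ge d/L$. Let $\theta\in\Theta$ lie on the ray through $x$. If $\ip xe=1$ for a coordinate vector $e$, then $\ip\theta e=|\theta|/|x|=O(L/\sqrt d)$. Corollary~\ref{cor-shape}(d), with $w=x$, $\delta=0$ and $t=d^{-2/5}$, then gives $\ip xe=o(1)$, a contradiction. So no point of $M$ has a coordinate equal to $\pm1$. But every point of $M$ has a coordinate larger than $1$ in absolute value, and $M=-M$. Therefore $M$ is disconnected.
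\end{proof}

\section{Open problems}\label{sec-open}

\begin{enumerate}
\item Does cone containment for large $\alpha$ hold in every dimension? Our method needs information about $\A$ which is not available when $d$ is small.
\item For fixed $d$, is the set of exponents for which cone containment holds an interval? If so, how fast does its endpoint approach $\alpha_*$?
\item When $\alpha$ is large compared with $d$, does $\Gamma$ a.s.\ follow a coordinate axis? We have not ruled out convergence to a diagonal.
\item Is the law of $b(z)$ in Theorem~\ref{thm-critical} absolutely continuous for each $z$, as for the classical P\'olya urn?
\end{enumerate}

\end{document}
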